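\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\fw}{\mathrm{fw}}
\newcommand{\tb}{\mathrm{3b}}
\newcommand{\wth}{\widehat\theta}
\newcommand{\wV}{\widehat V}
\newcommand{\wG}{\widehat G}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{A short proof of anytime-valid coverage\\ under self-normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{KS} introduced two self-normalized confidence sequences for
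parameters of weakly dependent time series. Their main theorem
identifies the limit of the underlying statistic over an infinite
horizon and yields asymptotically exact simultaneous coverage. We give
a short, self-contained proof of this theorem, under the original
assumptions, for both normalizers and all admissible weights.\\
The argument places the statistic between two Brownian suprema with the
same limit. For this, late times require only a lower bound on the
normalizer, and a crude Brownian coupling is enough. Beyond elementary
probability, we use three textbook results: the Skorokhod embedding of
martingales, the maximal ergodic inequality and the law of the iterated
logarithm for Brownian motion.
\end{abstract}

\section{Introduction}

An analyst who watches a time series unfold will usually recompute an
estimate, and an interval around it, many times before deciding to
stop. The reported interval can be trusted under any stopping rule if
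all the intervals cover the parameter at once. Under serial dependence,
their widths must also reflect an unknown long-run variance.
Self-normalization \citep{KVB,Lobato,Shao} removes this quantity by
dividing by a statistic that fluctuates on the same scale as the
estimator.

To state the goal precisely, let $\theta\in\mathbb R$ be a parameter of
a stationary time series, and let $C_{n,m}$ be the interval reported
after $n$ observations when reporting starts at time $m$. One wants
\begin{equation}\label{e:goal}
\lim_{m\to\infty}\PP\bigl(\theta\in C_{n,m}\text{ for every }n\ge m\bigr)=1-\alpha .
\end{equation}
\citet{KS} obtain \eqref{e:goal} for a forward and a three-block
self-normalizer. Their Theorem~3.3 is the subject of this paper.

Time-uniform limit theorems are commonly proved in one of two ways.
\citet{GK} combine a functional central limit theorem with
H\'ajek--R\'enyi inequalities, which make late times negligible. This
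needs polynomially growing weights, whereas for the iterated-logarithm
weights considered here late times are not negligible. \citet{WS} and
\citet{GL} instead couple partial sums with a Gaussian process, and we
do the same. Couplings much sharper than ours are available from
\citet{Wu07} and \citet{BLW}. They have long been used to compare batch
means estimators with their Brownian counterparts \citep{Dam,FJ}, with
batches that grow with the sample size. The three-block normalizer
keeps its block length $m$ fixed as $n\to\infty$, so the coupling error
eventually exceeds the size of a block sum and a further argument is
needed.

Three observations keep our proof short:
\begin{itemize}
\item \textbf{A one-sided comparison suffices.}
The limiting supremum is approached from below on a long finite
horizon. Beyond that horizon, we only have to show that the normalizer
is not too small. Two of its three blocks can then be discarded.

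\item \textbf{Stationarity extends the horizon.}
The maximal ergodic inequality turns a statement about one stretch of
data into a lower bound at all later times. No consistency theorem for
variance estimators is needed.

\item \textbf{Crude estimates are enough.}
Each normalizer is a single $L^2$ norm, so it is compared with its
Brownian version by the triangle inequality. A coupling error of order
$n^{0.45}$ is sufficient, and variance bounds give this. We need
neither a Koml\'os--Major--Tusn\'ady approximation nor small-ball
asymptotics.
\end{itemize}
\noindent
The theorem and the constructions are due to Kutta and Shao. Their
proof is in a supplement that is not part of the arXiv version. We have
not seen it and know of no other proof, so we cannot offer a
step-by-step comparison, and some of our steps may coincide with
theirs. Our proof is given in full in the appendix.

\section{Statistical Methodology}

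We first recall the objects studied by \citet{KS}. For a block
$I=a{:}b=\{a,\ldots,b\}$ of time points, let $\wth_I$ be the estimator
computed from the observations in $I$. It is linearized as
\begin{equation}\label{e:lin}
\wth_I-\theta=\frac1{|I|}\sum_{i\in I}Y_i+R_I ,
\end{equation}
with a centered stationary process $(Y_i)$ and remainders $R_I$. Given
a normalizer $\wV^j_{n,m}$, where $j\in\{\fw,\tb\}$, a weight function
$\rho$ and a critical value $q$, the intervals are
\begin{equation}\label{e:C}
C^j_{n,m}=\bigl\{z\in\mathbb R:\ \sqrt n\,|\wth_{1:n}-z|\le q\,\rho(n/m)\,\wV^j_{n,m}\bigr\},
\qquad n\ge m\ge2 .
\end{equation}
Throughout, $W$ is a standard Brownian motion and
$G_x(u)=W(u)-(u/x)W(x)$ for $0\le u\le x$. Each normalizer has a
Brownian counterpart $V^j$. We write $V^j_m$ for the same functional of
the Brownian motion $W_m(x)=W(mx)/\sqrt m$, and put
\[
v^j_{n,m}:=V^j_m(n/m).
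\]

\subsection{The forward self-normalizer}

The forward normalizer and its counterpart are defined by
\[
\bigl(\wV^{\fw}_{n,m}\bigr)^2=\frac1{n^2}\sum_{k=1}^nk^2\bigl(\wth_{1:k}-\wth_{1:n}\bigr)^2,
\qquad
V^{\fw}(x)^2=\frac1{x^2}\int_0^xG_x(u)^2\,du .
\]
\textbf{Integral form.} Writing the sum as an integral and rescaling
time gives
\begin{equation}\label{e:fwint}
\bigl(\wV^{\fw}_{n,m}\bigr)^2=\frac1{n^2}\int_0^n\ce t^2\bigl(\wth_{1:\ce t}-\wth_{1:n}\bigr)^2dt,
\qquad
\bigl(v^{\fw}_{n,m}\bigr)^2=\frac1{n^2}\int_0^nG_n(t)^2\,dt .
\end{equation}

\subsection{The three-block self-normalizer}

The second pair is defined by
\begin{align*}
2nm\bigl(\wV^{\tb}_{n,m}\bigr)^2
&=\sum_{k=1}^{m-1}k^2\bigl(\wth_{1:k}-\wth_{1:n}\bigr)^2
+\sum_{i=0}^{n-m}m^2\bigl(\wth_{i+1:i+m}-\wth_{1:n}\bigr)^2\\
&\quad+\sum_{k=1}^{m-1}k^2\bigl(\wth_{n-k+1:n}-\wth_{1:n}\bigr)^2,\\
2x\,V^{\tb}(x)^2
&=\int_0^1G_x(u)^2du+\int_0^{x-1}\bigl(G_x(u+1)-G_x(u)\bigr)^2du+\int_{x-1}^xG_x(u)^2du .
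\end{align*}
\textbf{Integral form.} All three blocks come from one window of length
$m$ that slides across the sample and is cut off at its ends. For
$-m<t<n$, set
\[
a_t=\max(t,0),\qquad b_t=\min(t+m,n),\qquad I_t=\{\ce{a_t}+1,\ldots,\ce{b_t}\}.
\]
Each term of the three sums corresponds to one unit interval of values
of $t$. For $t>n-1$ the set $I_t$ is empty, and terms indexed by it are
read as zero. Since $G_n(0)=G_n(n)=0$, we obtain
\begin{equation}\label{e:tbint}
\begin{aligned}
\bigl(\wV^{\tb}_{n,m}\bigr)^2&=\frac1{2nm}\int_{-m}^n|I_t|^2\bigl(\wth_{I_t}-\wth_{1:n}\bigr)^2dt,\\
\bigl(v^{\tb}_{n,m}\bigr)^2&=\frac1{2nm}\int_{-m}^n\bigl(G_n(b_t)-G_n(a_t)\bigr)^2dt .
\end{aligned}
\end{equation}

\section{Theory}

In this section, we state the assumptions and the theorem, and then
describe how the proof is organized.

\subsection{General theory}

Dependence is measured as in \citet{Wu05}. We write
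$\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\begin{definition}[Physical dependence]
Let $(\varepsilon_i)_{i\in\mathbb Z}$ be i.i.d., and let
$\varepsilon_0^\star$ be an independent copy of $\varepsilon_0$. A real
process is \emph{causal} if $Z_i=g(\varepsilon_i,\varepsilon_{i-1},\ldots)$
for a measurable function $g$. Let $Z_i^\star$ be $Z_i$ with
$\varepsilon_0$ replaced by $\varepsilon_0^\star$, and put
$\delta_p^Z(i)=\|Z_i-Z_i^\star\|_p$.
\end{definition}

\begin{assumption}\label{ass}
For some $r>4$, $\eta\in(1/r,1/2)$, $C<\infty$ and $\chi\in(0,1)$, the
following hold.
\begin{itemize}
\item[(i)] The process $(Y_i)$ is causal and centered, with
$\|Y_0\|_r<\infty$ and $\delta_r^Y(i)\le C\chi^i$ for $i\ge0$. Moreover,
$\sigma^2:=\sum_{h\in\mathbb Z}\operatorname{Cov}(Y_0,Y_h)>0$.
\item[(ii)] The block estimators are finite random variables satisfying
\eqref{e:lin}. The array $(R_{a:b})_{a\le b}$ is stationary under
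integer shifts, and $\|R_I\|_r\le C|I|^{-1/2-\eta}$ for every block $I$.
\end{itemize}
\end{assumption}

Put $\lambda(x)=\log(\mathrm e+\log x)$ for $x\ge1$. The reference
weights of Kutta and Shao are $\rho_{\fw}=\lambda$ and
$\rho_{\mathrm{LIL}}=2\sqrt\lambda$. In the statistic below, $0/0$ is
read as $0$, and $c/0$ as $\infty$ for $c>0$.

\begin{theorem}[{\citealp[Theorem~3.3]{KS}}]\label{thm}
Let Assumption~\ref{ass} hold and fix $j\in\{\fw,\tb\}$. Let
$\rho:[1,\infty)\to(0,\infty)$ be continuous, with
$\rho_{\fw}/\rho$ bounded if $j=\fw$ and
$\rho_{\mathrm{LIL}}/\rho$ bounded if $j=\tb$. Then, as $m\to\infty$,
\[
M_m^j:=\sup_{n\ge m}\frac{\sqrt n\,|\wth_{1:n}-\theta|}{\rho(n/m)\wV^j_{n,m}}
\ \Rightarrow\
S_{\rho,j}:=\sup_{x\ge1}\frac{|W(x)|}{\sqrt x\,\rho(x)V^j(x)} .
\]
The limit is almost surely finite, and its law is determined by $\rho$
and $j$. Let $\alpha\in(0,1)$ and
$q=\inf\{s:\PP(S_{\rho,j}\le s)\ge1-\alpha\}$. If the distribution
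function of $S_{\rho,j}$ is continuous at $q$, then the intervals
\eqref{e:C} satisfy \eqref{e:goal}.
\end{theorem}

\subsection{Outline of the proof}

Lemma~\ref{l:bm} bounds the Brownian normalizers from below, which
makes the limit finite. Lemma~\ref{l:couple} couples the estimators
with one Brownian motion. Lemma~\ref{l:comp} is the central step. For
$\sigma=1$, it shows that the ratio $\wV^j_{n,m}/v^j_{n,m}$ is close to
one up to a horizon $N$ with $N/m\to\infty$, and never falls much below
one afterwards. Hence $M_m^j$ lies, up to a vanishing error, between a
Brownian maximum over $m\le n\le N$ and a Brownian supremum over all
times. Both converge in law to $S_{\rho,j}$.

\section{Discussion}

We have proved the limit theorem of \citet{KS} by comparing each
normalizer with its Brownian version. The comparison does not involve
the weight. Apart from making the limit finite, the growth conditions
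on $\rho$ are used only through $\inf\rho>0$.

The proof also locates the role of the other assumptions. Only four
moments of $Y_0$ are needed. The condition $\eta r>1$ serves two union
bounds for the remainders. Stationarity of the remainders is used once,
for the three-block normalizer at late times.

\section*{AI use declaration}
This paper, including its proofs, was written by a large language model.

\appendix
\section{Proofs}

\subsection{Preliminaries}

Replacing $\wth_I$ by $(\wth_I-\theta)/\sigma$ and $\theta$ by $0$ does
not change $M_m^j$. We therefore assume $\theta=0$ and $\sigma=1$. We
fix $0<\gamma<\min\{0.05,\ \eta-1/r\}$ and use the following results
from \citet{Kal}.

\begin{itemize}
\item[(E)] \emph{Martingale embedding} (Theorem~14.16, moved to the
given probability space by Theorem~6.10). Let $(D_i)_{i\ge1}$ be
martingale differences in $L^4$. On an extension of the probability
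space, there are a standard Brownian motion $W$ and random times
$0=\tau_0\le\tau_1\le\cdots$ with $D_1+\cdots+D_n=W(\tau_n)$ almost
surely for all $n$. With a universal constant $c_0$, they satisfy
\[
\E[\tau_i-\tau_{i-1}\mid D_k,\tau_k,\ k<i]=\E[D_i^2\mid D_k,\ k<i],
\qquad
\E(\tau_i-\tau_{i-1})^2\le c_0\,\E D_i^4 .
\]

\item[(M)] \emph{Maximal ergodic inequality} (Chapter~10). If
$(Z_k)_{k\ge0}$ is stationary and nonnegative, then
$\PP\bigl(\sup_{l\ge1}l^{-1}\sum_{k=0}^{l-1}Z_k>s\bigr)\le\E Z_0/s$ for $s>0$.

\item[(L)] \emph{Law of the iterated logarithm} (Chapter~13), in the
weak form $\sup_{x\ge1}|W(x)|/\sqrt{x\lambda(x)}<\infty$ almost surely.
\end{itemize}

\noindent
By the reflection principle,
$\omega_n:=\sup_{|s-n|\le n^{0.85}}|W(s)-W(n)|$ exceeds $n^{0.45}$ with
probability at most $4\exp(-n^{0.05}/2)$. The Borel--Cantelli lemma gives
\begin{equation}\label{e:omega}
\omega_n=O(n^{0.45})\qquad\text{almost surely.}
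\end{equation}

\subsection{The Brownian normalizers}

Part (b) of the next lemma is a crude form of a Chung-type law of the
iterated logarithm; compare \citet{DV}. Cutting the path into
independent pieces is a standard device for small-ball estimates
\citep{LS}. The limit of $V^{\tb}$ in part (c) is stated by \citet{KS}.

\begin{lemma}\label{l:bm}
Almost surely:
\begin{itemize}
\item[(a)] $V^{\fw}$ and $V^{\tb}$ are continuous and positive on $[1,\infty)$;
\item[(b)] $\inf_{x\ge1}\lambda(x)V^{\fw}(x)^2>0$;
\item[(c)] $x^{-1}\int_0^x(W(u+1)-W(u))^2du\to1$ and $V^{\tb}(x)^2\to1/2$
as $x\to\infty$. In particular, $\inf_{x\ge1}V^{\tb}(x)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Continuity is inherited from $W$. If $V^j(x)=0$ for some $x\ge1$,
then $G_x$ vanishes on $[0,1]$. So $W$ is linear on $[0,1]$, which has
probability zero.

(b) For an interval $J$, let $Q(J)=\min_{a,b\in\mathbb R}\int_J(W(u)-a-bu)^2du$.
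This depends only on the increments of $W$ in $J$. It is distributed as
$|J|^2Q$, where $Q:=Q([0,1])>0$ almost surely. Choose $c>0$ with
$\E\,\mathrm e^{-cQ}\le\mathrm e^{-3}$. For $k\ge2$, cut $[0,2^k]$ into
$p=\ce{\log k}$ intervals $J_1,\ldots,J_p$ of length $h=2^k/p$. By
independence and Markov's inequality,
\[
\PP\Bigl(\sum_{i=1}^pQ(J_i)\le\frac{h^2p}c\Bigr)
\le\mathrm e^{p}\bigl(\E\,\mathrm e^{-cQ}\bigr)^p\le\mathrm e^{-2p}\le k^{-2}.
\]
Hence, almost surely, for all large $k$ and all $x\in[2^k,2^{k+1}]$,
\[
x^2V^{\fw}(x)^2\ge\sum_{i=1}^pQ(J_i)>\frac{4^k}{cp}\ge\frac{x^2}{4cp}.
\]
Since $p=O(\lambda(x))$, this and (a) prove (b).

(c) The variables $\int_{k-1}^k(W(u+1)-W(u))^2du$ are identically
distributed with mean one. They are independent along even $k$ and
along odd $k$, so the strong law gives the first limit. Now consider
the three integrals defining $2xV^{\tb}(x)^2$, and recall that
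$W(x)/x\to0$. The first is $O(1)$. The last is $O(x^{0.9})$ by
\eqref{e:omega}, because $G_x(u)=W(u)-W(x)+(x-u)W(x)/x$. The middle one
has integrand $(W(u+1)-W(u)-W(x)/x)^2$. It equals $x(1+o(1))$ by the
first limit and the triangle inequality in $L^2$.
\end{proof}

\subsection{A crude coupling}

Put $U_n=Y_1+\cdots+Y_n$, $U_0=0$ and
$\wG_n(t)=U_{\ce t}-\ce t\,\wth_{1:n}$ for $0\le t\le n$. The first
bound below is a weak version of Theorem~3 in \citet{Wu07}. We prove it
along the same classical route, namely the decomposition of
\citet{Gordin} followed by the embedding argument of \citet{Str}.

\begin{lemma}\label{l:couple}
On an extension of the probability space, there are a standard Brownian
motion $W$ and a finite random variable $K$ such that, almost surely,
for all integers $n\ge1$ and all $t\in(0,n]$, each of
\[
|U_{\ce t}-W(t)|,\qquad
\ce t\,|R_{1:\ce t}|,\qquad
|n\wth_{1:n}-W(n)|,\qquad
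|\wG_n(t)-G_n(t)|
\]
is at most $Kn^{1/2-\gamma}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a martingale.} Let $\F_i=\sigma(\varepsilon_k:k\le i)$,
and let $Z$ be causal with $Z_0\in L^p$, $p\ge2$. Since
$\E[Z_i^\star|\F_0]=\E[Z_i|\F_{-1}]$, Jensen's inequality gives
$\|\E[Z_i|\F_0]-\E[Z_i|\F_{-1}]\|_p\le\delta_p^Z(i)$. Also,
$\E[Z_k|\F_{-l}]\to\E Z_0$ in $L^p$ as $l\to\infty$, by backward
martingale convergence and the zero--one law. Telescoping over $l$ and
using stationarity yields
\begin{equation}\label{e:pred}
\bigl\|\E[Z_k|\F_0]-\E Z_0\bigr\|_p\le\sum_{i\ge k}\delta_p^Z(i),\qquad k\ge0 .
\end{equation}
If $\delta_2^Z$ decays geometrically, then so does
$\operatorname{Cov}(Z_0,Z_k)$, by \eqref{e:pred} and the Cauchy--Schwarz
inequality.

By \eqref{e:pred}, the series $H_i=\sum_{k\ge1}\E[Y_{i+k}|\F_i]$
converges in $L^4$. As $\E[Y_i+H_i|\F_{i-1}]=H_{i-1}$, the variables
$D_i=Y_i+H_i-H_{i-1}$ are stationary martingale differences in $L^4$, and
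\begin{equation}\label{e:gordin}
U_n=D_1+\cdots+D_n+H_0-H_n .
\end{equation}
In particular, $\E D_0^2=\lim_n\E U_n^2/n=\sigma^2=1$. Conditioning
$Y_{i+k}-Y_{i+k}^\star$ on $\F_i$ and $\varepsilon_0^\star$ shows that
$\delta_4^H(i)\le\sum_{k\ge1}\delta_4^Y(i+k)$. So $\delta_4^D(i)$ decays
geometrically, and so does $\delta_2^{D^2}(i)\le2\|D_0\|_4\,\delta_4^D(i)$.
The covariances of $(D_i^2)$ are therefore absolutely summable.

\emph{Step 2: the embedding.} Apply (E), and put
$w_i=\E[D_i^2|D_1,\ldots,D_{i-1}]$. Then
\[
\tau_n-n=\sum_{i=1}^n(\tau_i-\tau_{i-1}-w_i)+\sum_{i=1}^n(w_i-D_i^2)+\sum_{i=1}^n(D_i^2-1).
\]
Each of the first two sums has orthogonal terms with bounded second
moments. Together with Step~1, this gives $\E(\tau_n-n)^2=O(n)$, and
hence $\PP(|\tau_{k^2}-k^2|>k^{1.6})=O(k^{-1.2})$. By the
Borel--Cantelli lemma and monotonicity of $\tau_n$, we get
$\tau_n-n=O(n^{0.8})$ almost surely. Likewise, $H_n=O(n^{0.45})$ almost
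surely, because $\PP(|H_n|>n^{0.45})=O(n^{-1.8})$. For large $n$ and
$t\in(n-1,n]$, \eqref{e:gordin} and \eqref{e:omega} now give
\[
|U_n-W(t)|\le2\omega_n+|H_0|+|H_n|=O(n^{0.45}).
\]
This proves the first bound.

\emph{Step 3: the other bounds.} We have
$\PP(n|R_{1:n}|>n^{1/2-\gamma})\le C^rn^{-(\eta-\gamma)r}$, which is
summable. This gives the second bound. The third follows from the first
two, since $n\wth_{1:n}=U_n+nR_{1:n}$. The fourth follows from
$W(n)/n\to0$ and
\[
|\wG_n(t)-G_n(t)|\le|U_{\ce t}-W(t)|+|n\wth_{1:n}-W(n)|+|W(n)|/n .
\]
At each stage we enlarge $K$ as needed.
\end{proof}

\subsection{Comparison of the normalizers}

From now on, $W$ is the Brownian motion of Lemma~\ref{l:couple}, and
$N=\ce{m^{1+\gamma}}$. We drop the index $j$, and limits refer to
$m\to\infty$. We repeatedly use that the law of $W_m$ does not depend
on $m$.

\begin{lemma}\label{l:comp}
For both normalizers,
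\[
\text{\rm(a)}\ \ \sup_{n\ge m}\frac{n^{-\gamma}}{v_{n,m}}=o_P(1),\qquad
\text{\rm(b)}\ \ \max_{m\le n\le N}\Bigl|\frac{\wV_{n,m}}{v_{n,m}}-1\Bigr|=o_P(1),\qquad
\text{\rm(c)}\ \ \inf_{n\ge N}\frac{\wV_{n,m}}{v_{n,m}}\ge1-o_P(1).
\]
\end{lemma}

\begin{proof}
We have $n^\gamma v_{n,m}\ge m^\gamma\inf_{x\ge1}x^\gamma V_m(x)$. The
infimum has a fixed law and is positive by Lemma~\ref{l:bm}. This
proves (a).

\emph{Forward normalizer.} By \eqref{e:lin},
$\ce t(\wth_{1:\ce t}-\wth_{1:n})=\wG_n(t)+\ce tR_{1:\ce t}$, which is
within $2Kn^{1/2-\gamma}$ of $G_n(t)$. The triangle inequality in
\eqref{e:fwint} gives $|\wV_{n,m}-v_{n,m}|\le2Kn^{-\gamma}$ for all
$n\ge m$. So (b) and (c) follow from (a).

\emph{Three-block normalizer, part (b).} By \eqref{e:lin},
\[
|I_t|\bigl(\wth_{I_t}-\wth_{1:n}\bigr)=\wG_n(b_t)-\wG_n(a_t)+|I_t|R_{I_t}.
\]
Since $n+m\le2n$ and $\wG_n(0)=G_n(0)$, the triangle inequality in
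\eqref{e:tbint} gives
\[
|\wV_{n,m}-v_{n,m}|\le\frac{2Kn^{1/2-\gamma}}{\sqrt m}+E_{n,m},
\qquad
E_{n,m}^2:=\frac1{2nm}\int_{-m}^n|I_t|^2R_{I_t}^2\,dt .
\]
The first term tends to zero uniformly in $n\le N$, because
$(1+\gamma)(1/2-\gamma)<1/2$. As $|I_t|\le m$, the integrand in
$E_{n,m}^2$ has $L^{r/2}$ norm at most $C^2m^{1-2\eta}$. Minkowski's
inequality gives $\|E_{n,m}\|_r\le Cm^{-\eta}$, and therefore
\[
\E\max_{m\le n\le N}E_{n,m}^r\le C^rNm^{-\eta r}\to0,
\]
since $1+\gamma<\eta r$. Finally, $v_{n,m}\ge\inf_{x\ge1}V_m(x)$, which
is positive and has a fixed law. This proves (b).

\emph{Three-block normalizer, part (c).} By Lemma~\ref{l:bm}(c),
$\sup_{n\ge N}v_{n,m}\to1/\sqrt2$ in probability. It remains to show
that $\inf_{n\ge N}\sqrt2\,\wV_{n,m}\ge1-o_P(1)$. Put
\[
\xi_i=(U_{i+m}-U_i)/\sqrt m,\qquad \zeta_i=\sqrt m\,R_{i+1:i+m},
\]
so that $\sqrt m\,\wth_{i+1:i+m}=\xi_i+\zeta_i$. Keep only the terms
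$1\le i\le n-m$ of the middle sum in the definition of $\wV_{n,m}$. The
triangle inequality gives
\begin{equation}\label{e:late}
\sqrt2\,\wV_{n,m}\ge
\Bigl(\frac1n\sum_{i=1}^{n-m}\xi_i^2\Bigr)^{1/2}
-\Bigl(\frac1n\sum_{i=1}^{n}\zeta_i^2\Bigr)^{1/2}
-\sqrt m\,|\wth_{1:n}| .
\end{equation}
By (L) and Lemma~\ref{l:couple}, $\wth_{1:n}=O(n^{-1/2}\log n)$ almost
surely, so the last term tends to zero uniformly in $n\ge N$. The
second term is $o_P(1)$ uniformly in $n$ by (M), because $(\zeta_i)$ is
stationary and $\E\zeta_1^2\le C^2m^{-2\eta}$.

For the first term, let $L=\ce{m^{1+\gamma/2}}$ and consider the
stationary sequence
\[
A_k=\frac1L\sum_{i=kL+1}^{(k+1)L}\xi_i^2,\qquad k\ge0 .
\]
We have $A_0=(Lm)^{-1}\int_0^L(U_{\ce{t+m}}-U_{\ce t})^2dt$. By
Lemma~\ref{l:couple} and the triangle inequality,
\[
\Bigl|\sqrt{A_0}-\Bigl(\frac mL\int_0^{L/m}\bigl(W_m(u+1)-W_m(u)\bigr)^2du\Bigr)^{1/2}\Bigr|
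\le\frac{2K(L+m)^{1/2-\gamma}}{\sqrt m}\to0 .
\]
So $A_0\to1$ in probability by Lemma~\ref{l:bm}(c), and
$\E(1-A_0)_+\to0$ by bounded convergence. Now (M) gives
\[
\beta_m:=\sup_{l\ge1}\frac1l\sum_{k=0}^{l-1}(1-A_k)_+=o_P(1).
\]
For large $m$ and any $n\ge N$, take $l=\lfloor(n-m)/L\rfloor\ge1$. Since
$\beta_m\le1$,
\[
\frac1n\sum_{i=1}^{n-m}\xi_i^2\ \ge\ \frac Ln\sum_{k=0}^{l-1}A_k
\ \ge\ \frac{Ll}n(1-\beta_m)\ \ge\ \Bigl(1-\frac{L+m}N\Bigr)(1-\beta_m).
\]
The right side does not depend on $n$ and tends to one in probability.
With \eqref{e:late}, this proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

\emph{Finiteness.} Let $\Phi_m(x)=|W_m(x)|/(\sqrt x\,\rho(x)V_m(x))$, so
that $S_{\rho,j}=\sup_{x\ge1}\Phi_1(x)$. For both normalizers,
Lemma~\ref{l:bm} and the condition on $\rho$ show that
$\rho V/\sqrt\lambda$ is almost surely bounded away from zero. By (L),
$S_{\rho,j}$ is finite. By definition, its law involves only $\rho$ and $j$.

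\emph{Convergence.} The condition on $\rho$ implies $\inf\rho>0$. By
Lemmas~\ref{l:couple} and~\ref{l:comp}(a),
\[
\sup_{n\ge m}\Bigl|\frac{\sqrt n\,|\wth_{1:n}|}{\rho(n/m)\,v_{n,m}}-\Phi_m(n/m)\Bigr|
\le\frac K{\inf\rho}\,\sup_{n\ge m}\frac{n^{-\gamma}}{v_{n,m}}=o_P(1).
\]
Combining this with Lemma~\ref{l:comp}(b) and (c), we find nonnegative
random variables $e_m=o_P(1)$ such that, on the event $\{e_m<1\}$,
\begin{equation}\label{e:sandwich}
\frac{\max_{m\le n\le N}\Phi_m(n/m)-e_m}{1+e_m}
\ \le\ M_m^j\ \le\
\frac{\sup_{x\ge1}\Phi_m(x)+e_m}{1-e_m}.
\end{equation}
The supremum on the right has the law of $S_{\rho,j}$. The maximum on
the left has the law of $\max_{m\le n\le N}\Phi_1(n/m)$. The latter
converges almost surely to $S_{\rho,j}$: it never exceeds $S_{\rho,j}$,
and for each $x\ge1$ we have $\ce{mx}\le N$ eventually and
$\Phi_1(\ce{mx}/m)\to\Phi_1(x)$ by continuity. By Slutsky's lemma, both
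bounds in \eqref{e:sandwich} converge in law to $S_{\rho,j}$. Hence
$M_m^j\Rightarrow S_{\rho,j}$.

\emph{Coverage.} With our convention for zero denominators, the event
in \eqref{e:goal} is $\{M_m^j\le q\}$. If the limiting distribution
function is continuous at $q$, then
$\PP(M_m^j\le q)\to\PP(S_{\rho,j}\le q)=1-\alpha$. \qed

\end{document}
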